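# A short proof of the Hörmander multiplier theorem on compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer proved that a matrix-valued Fourier multiplier on an $n$-dimensional compact Lie group is of weak type $(1,1)$ and bounded on $L^p$, $1<p<\infty$, if it satisfies a Hörmander condition of order $s>n/2$. We derive this from the Calderón–Zygmund theorem using Plancherel's formula, the Cauchy–Schwarz inequality and one scalar integral identity. The proof needs no heat kernel bounds, no weighted estimates for auxiliary functions of the Laplacian, and no change of cutoff. The cutoff need not even be continuous.

## 1. Introduction

### 1.1. The theorem

As in [7], $G$ is a compact connected Lie group of dimension $n\ge1$ with Haar probability measure. Fix an Ad-invariant inner product on its Lie algebra, and let $|x|$ be the Riemannian distance from $x$ to the identity $e$. Then $|x^{-1}|=|x|$ and $|xy|\le|x|+|y|$. Every $h\in G$ equals $\exp(|h|X)$ for some unit vector $X$. The ball $B_\rho=\{|x|<\rho\}$ has measure comparable to $\min(1,\rho)^n$.

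The Laplacian $L=-\sum_jX_j^2$ does not depend on the orthonormal basis $X_1,\dots,X_n$. In an irreducible unitary representation $\pi\in\widehat G$, of dimension $d_\pi$, it acts as a scalar $\lambda_\pi\ge0$. This scalar is zero only for the trivial representation $\mathbf 1$. The Fourier transform and Plancherel's formula are
$$
\widehat f(\pi)=\int_G f(x)\pi(x)^*\,dx,\qquad 
\int_G f\,\overline g=\sum_{\pi\in\widehat G}d_\pi\operatorname{Tr}\big(\widehat f(\pi)\,\widehat g(\pi)^*\big).
$$
We write $\|\cdot\|$ for the operator norm of a matrix and $\|\cdot\|_{HS}$ for its Hilbert–Schmidt norm.

A *bounded symbol* is a family of operators $\sigma(\pi)$ on the representation spaces with $\|\sigma\|_\infty=\sup_\pi\|\sigma(\pi)\|<\infty$. It is the Fourier transform of a distribution $K$. The multiplier $\operatorname{Op}(\sigma)f=f*K$ has Fourier transform $\sigma\widehat f$, and its norm on $L^2$ is $\|\sigma\|_\infty$. Here $f*K(x)=\int f(y)K(y^{-1}x)\,dy$.

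**Theorem 1.** *Let $s>n/2$. Let $\eta:\mathbb R\to\mathbb C$ be a bounded Borel function that vanishes outside an interval $[a,b]\subset(0,\infty)$ and is not zero almost everywhere. For a bounded symbol $\sigma$ and $r>0$, define the smooth function $k_r$ by*
$$
\widehat{k_r}(\pi)=\eta(\lambda_\pi/r^2)\,\sigma(\pi).
$$
*Suppose that*
$$
M:=\|\sigma\|_\infty+\sup_{r>0}\,r^{s-n/2}\,\big\||x|^sk_r\big\|_2<\infty .
$$
*Then*
$$
\|\operatorname{Op}(\sigma)\|_{L^1\to L^{1,\infty}}\le CM,\qquad 
\|\operatorname{Op}(\sigma)\|_{L^p\to L^p}\le C_pM\quad(1<p<\infty).
$$
*The constants depend only on $G,s,\eta$ and, in the second case, $p$.*

For smooth $\eta$ this is exactly the main theorem of Fischer [7, Theorem 6.10]. Her hypothesis is the finiteness of
$$
\|\sigma\|_{\mathcal M_s,\eta}=\|\sigma\|_\infty+\sup_{r>0}r^{s-n/2}\|\widehat{k_r}\|_{\dot H^s(\widehat G)},
$$
where, by [7, Definition 4.7],
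$$
\|\widehat k\|_{\dot H^s(\widehat G)}=\|q^{s/2}k\|_2,\qquad q(x)=\sum_{\tau\in F}\|\tau(x)-I\|_{HS}^2 .
$$
Here $F$ is a finite set of "fundamental" representations whose tensor products contain every irreducible representation. Their direct sum is therefore faithful. It embeds the compact manifold $G$ smoothly in a space of matrices, and such an embedding is bi-Lipschitz. Hence $q(x)\asymp|x|^2$ and $M\asymp\|\sigma\|_{\mathcal M_s,\eta}$.

### 1.2. Previous work

The Euclidean theorem is due to Hörmander [8]. Coifman and Weiss [5] treated $SU(2)$, and N. Weiss [13] treated central multipliers. Ruzhansky and Wirth [10] proved a Mihlin theorem for general symbols, with an even number of differences exceeding $n/2$. They used a criterion of Coifman and de Guzmán [4]. That criterion allows fractional orders, but its hypothesis involves a specially constructed approximate identity, localised in space, in place of a spectral cutoff (see [3, §2]).

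Fischer [7] proved Theorem 1 for smooth $\eta$. She deduced the Mihlin theorem with $\lfloor n/2\rfloor+1$ differences and showed that the threshold $n/2$ cannot be lowered. Hers is the only proof of the theorem that I know of. The extension to Triebel–Lizorkin spaces by Cardona and Ruzhansky [3] quotes her kernel estimates. The recent direct arguments of Mei [9] and of Bañuelos, Hormozi and Volberg [2] concern, respectively, the real line and special classes of multipliers.

Besides the Calderón–Zygmund theorem, Fischer's proof has four ingredients.

1. Weighted $L^1$ and $L^2$ estimates for the kernels of $f(tL)$, including $L^1$ estimates for their derivatives [7, Theorem 5.3]. These are taken or adapted from [6], and rest on Gaussian heat kernel bounds [12] and the method of Alexopoulos [1].
2. A weighted convolution inequality [7, Lemma 4.14].
3. A proof, based on the first two ingredients, that the given cutoff can be replaced by a dyadic partition of unity [7, Lemma 6.6].
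4. A dyadic decomposition in both frequency and space, summed in three regimes, with a weighted estimate for $\nabla k_r$ [7, §6.4].

### 1.3. What is new

The contribution of this paper is a proof that uses none of these four ingredients. As in [7] and [8], we verify Hörmander's integral condition for $K$. Two observations shorten the verification.

**An unweighted $L^2$ estimate gives enough smoothness.** One does not need $\|k_r(h\,\cdot)-k_r\|_1$ to be $O(r|h|)$, since any positive power of $r|h|$ will do. Such a power follows from Plancherel's formula on a suitable ball and from the hypothesis outside it. This splitting is the classical device behind the Carlson–Beurling inequality.

**The given cutoff already reconstructs $K$.** Calderón's reproducing formula $K=c^{-1}\int k_r\,dr/r$ fails when $\int\eta(\lambda)\,d\lambda/\lambda=0$. The usual remedy is to convolve $k_r$ with the kernel of a second cutoff, and that kernel must then be estimated. We instead insert a scalar weight $\log^m(tr)$. For the right $m$, the integral is independent of $t$, so we may take $t=|h|$. I have not seen this variant of Calderón's formula used for this purpose.

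Section 2 contains the whole proof of Theorem 1. Section 3 deduces the Mihlin theorem, again without heat kernels. No result of [7] is used. The sharpness example and the Marcinkiewicz-type statement of [7] are separate results and are not treated here.

Apart from the basic facts in §1.1, we quote only the following textbook theorem, which [7] also uses. See [5, Ch. III, §2] or [11, Ch. I, §5].

**Calderón–Zygmund theorem.** *Let $K$ be a distribution on $G$ that agrees on $G\setminus\{e\}$ with a locally integrable function. Suppose that $\|f*K\|_2\le A\|f\|_2$ for all smooth $f$, and that*
$$
\int_{|x|\ge2|h|}|K(hx)-K(x)|\,dx\le A\qquad\text{for all }h\ne e. \tag{H}
$$
*Then $f\mapsto f*K$ is of weak type $(1,1)$ with norm at most $C_GA$. For $1<p\le2$ it is bounded on $L^p$ with norm at most $C_{G,p}A$.*

## 2. Proof of Theorem 1

Implicit constants depend only on $G$, $s$ and $\eta$. We begin with two standard facts and their proofs.

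**Lemma 2.** *For $\pi\in\widehat G$, $h\in G$ and $R>0$,*
$$
\|\pi(h)-I\|\le\sqrt{\lambda_\pi}\,|h|,\qquad\qquad \sum_{\lambda_\pi\le R^2}d_\pi^2\lesssim(1+R)^n .
$$

*Proof.* Choose the orthonormal basis so that $h=\exp(|h|X_1)$. The operators $\pi(X_j)$ are skew-adjoint, so $\sum_j\|\pi(X_j)v\|^2=\lambda_\pi\|v\|^2$. Thus $\|\pi(X_1)\|\le\sqrt{\lambda_\pi}$, and the first bound follows from $|e^{i\theta}-1|\le|\theta|$.

Let $B=B_{1/(2R)}$ and $f=1_B/\operatorname{vol}B$. If $\lambda_\pi\le R^2$, the first bound gives $\|\widehat f(\pi)-I\|\le\frac12$, so $\|\widehat f(\pi)\|_{HS}^2\ge d_\pi/4$. By Plancherel's formula, the sum in the lemma is at most $4\|f\|_2^2=4/\operatorname{vol}B\lesssim(1+R)^n$. ∎

In particular, each $k_r$ has a finite Fourier series, and $L$ has a smallest positive eigenvalue. So there is $r_0>0$, depending only on $G$ and $\eta$, such that $k_r=0$ for $r<r_0$.

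We may assume that $\sigma(\mathbf 1)=0$. Indeed, the operator $f\mapsto\sigma(\mathbf 1)\int f$ has norm at most $M$ on every $L^p$, and subtracting it does not change the $k_r$.

### Step 1. A single frequency

Put $\varepsilon=s-n/2>0$ and $\delta=\min(1/2,\varepsilon/n)$. We show that, for $h\ne e$,
$$
I_r(h):=\int_{|x|\ge2|h|}|k_r(hx)-k_r(x)|\,dx\lesssim M\min(u,u^{-1})^{\delta},\qquad u:=r|h| . \tag{1}
$$

The volume bound for balls gives $\int_{|x|\ge\rho}|x|^{-2s}dx\lesssim\rho^{-2\varepsilon}$. By Cauchy–Schwarz and the hypothesis,
$$
\int_{|x|\ge\rho}|k_r|\lesssim M(r\rho)^{-\varepsilon}\qquad(r,\rho>0). \tag{2}
$$
If $\rho\ge|h|$ and $|x|\ge2\rho$, then $|hx|\ge\rho$. Therefore
$$
\int_{|x|\ge2\rho}|k_r(hx)-k_r(x)|\,dx\lesssim M(r\rho)^{-\varepsilon}\qquad(\rho\ge|h|). \tag{3}
$$
Taking $\rho=|h|$ proves (1) when $u\ge1$.

Now let $u<1$. We may assume $r\ge r_0$. The Fourier transform of $k_r(h\,\cdot)-k_r$ is $\widehat{k_r}(\pi)(\pi(h)-I)$. It vanishes unless $\lambda_\pi\le br^2$, so by Lemma 2 its operator norm is $\lesssim Mu$. Plancherel's formula and Lemma 2 give
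$$
\|k_r(h\,\cdot)-k_r\|_2^2\lesssim M^2u^2\sum_{\lambda_\pi\le br^2}d_\pi^2\lesssim M^2u^2r^n .
$$
Use Cauchy–Schwarz on $B_{2\rho}$ and (3) on its complement. For every $\rho\ge|h|$ this yields
$$
I_r(h)\lesssim Mu\,(r\rho)^{n/2}+M(r\rho)^{-\varepsilon}.
$$
Choose $\rho=u^{-1/n}/r$, which exceeds $|h|=u/r$. The right side becomes $M(u^{1/2}+u^{\varepsilon/n})$, and (1) follows.

### Step 2. Reconstructing the kernel

The function $\psi(v)=\eta(e^{-2v})$ on $\mathbb R$ is bounded, compactly supported and not zero almost everywhere. By the Weierstrass approximation theorem, its moments do not all vanish. Let $m\ge0$ be the least integer such that
$$
c:=\int_{\mathbb R}\psi(v)\,v^m\,dv\ne0 .
$$
For all $\lambda,t>0$, the substitution $r=\sqrt\lambda\,e^v$ gives
$$
\int_0^\infty\eta(\lambda/r^2)\log^m(tr)\,\frac{dr}r=\int_{\mathbb R}\psi(v)\big(v+\log(t\sqrt\lambda)\big)^m\,dv=c, \tag{4}
$$
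because the moments of order less than $m$ vanish. Since $\sigma(\mathbf 1)=0$, it follows that, as distributions,
$$
K=\frac1c\int_0^\infty k_r\,\log^m(tr)\,\frac{dr}r\qquad\text{for every }t>0. \tag{5}
$$

To justify (5), pair both sides with a smooth function $\phi$, expand by Plancherel's formula, and apply (4) to each term. For fixed $t$, the integral in (4) with absolute values inserted is $O(\log^m(2+\lambda_\pi))$ at $\lambda=\lambda_\pi>0$. Also $\|\widehat\phi(\pi)\|\le\lambda_\pi^{-j}\|L^j\phi\|_1$ for every $j$. Together with Lemma 2, these bounds allow us to interchange the sum and the integral.

By (2), and since $k_r=0$ for $r<r_0$, the integral in (5) converges absolutely in $L^1(\{|x|\ge\rho\})$ for every $\rho>0$. Thus $K$ is a locally integrable function on $G\setminus\{e\}$, and for each $t$ formula (5) holds almost everywhere.

### Step 3. Conclusion

Given $h\ne e$, take $t=|h|$ in (5) and apply (1):
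$$
\begin{aligned}
\int_{|x|\ge2|h|}|K(hx)-K(x)|\,dx
&\le\frac1{|c|}\int_0^\infty I_r(h)\,\big|\log(r|h|)\big|^m\,\frac{dr}r\\
&\lesssim M\int_0^\infty\min(u,u^{-1})^\delta\,|\log u|^m\,\frac{du}u\ \lesssim\ M .
\end{aligned}
$$
This is (H). The Calderón–Zygmund theorem gives the weak type $(1,1)$ bound and the $L^p$ bounds for $1<p\le2$.

The adjoint of $\operatorname{Op}(\sigma)$ is $\operatorname{Op}(\sigma^*)$. With the cutoff $\overline\eta$, the symbol $\sigma^*$ has localised kernels $\overline{k_r(x^{-1})}$, so it satisfies the hypothesis with the same $M$. The case $2<p<\infty$ follows by duality. ∎

## 3. The Mihlin theorem

This section is not needed for Theorem 1. It recovers the companion result [7, Theorem 6.11], whose original deduction uses the heat kernel estimates again.

Extend symbols to reducible representations by direct sums. Fischer's difference operators are
$$
\Delta_\tau\sigma(\pi)=\sigma(\tau\otimes\pi)-I\otimes\sigma(\pi).
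$$
Write $\tau^1=\tau$, and let $\tau^0$ be the trivial action on the space of $\tau$. Up to the order of the tensor factors, the iterated differences are
$$
\Delta_{\tau_1}\cdots\Delta_{\tau_N}\sigma(\pi)=\sum_{t\in\{0,1\}^N}(-1)^{N-\sum_l t_l}\,\sigma(\pi_t),\qquad \pi_t=\tau_1^{t_1}\otimes\cdots\otimes\tau_N^{t_N}\otimes\pi . \tag{6}
$$
If $\sigma=\widehat k$ with $k$ smooth, this equals
$$
\int_G k(x)\big[(\tau_1(x)-I)\otimes\cdots\otimes(\tau_N(x)-I)\otimes\pi(x)\big]^*\,dx .
$$
Applying Plancherel's formula to each matrix entry in the first $N$ factors, and summing, gives
$$
\sum_{\tau_1,\dots,\tau_N\in F}\ \sum_{\pi\in\widehat G}d_\pi\big\|\Delta_{\tau_1}\cdots\Delta_{\tau_N}\widehat k(\pi)\big\|_{HS}^2=\int_Gq^N|k|^2\asymp\big\||x|^Nk\big\|_2^2 . \tag{7}
$$
This also shows that the alternative definition of $\dot H^s(\widehat G)$ by differences for integer $s$ [7, Definition 4.1] leads to the same hypothesis in Theorem 1.

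**Corollary 3.** *Let $N=\lfloor n/2\rfloor+1$. Suppose that*
$$
\|\Delta_{\tau_1}\cdots\Delta_{\tau_j}\sigma(\pi)\|\le A(1+\lambda_\pi)^{-j/2}
$$
*for all $0\le j\le N$, all $\tau_1,\dots,\tau_j\in F$ and all $\pi\in\widehat G$. Then the conclusions of Theorem 1 hold with $A$ in place of $M$, with constants depending only on $G$, $F$ and $p$.*

*Proof.* Fix a nonzero smooth $\eta$ supported in $[1,2]$. We check that $M\lesssim A$ for $s=N$.

Fix $r\ge r_0$, $\tau_1,\dots,\tau_N\in F$ and $\pi\in\widehat G$, and put $\mu=(1+\lambda_\pi)^{1/2}$. For $t$ in the solid cube $[0,1]^N$, define
$$
H(t)=-\sum_{j=1}^n\Big(\pi(X_j)+\sum_{l=1}^Nt_l\,\tau_l(X_j)\Big)^2,\qquad V(t)=\eta\big(H(t)/r^2\big),
$$
where each operator acts on its own tensor factor. The matrix $H(t)$ is self-adjoint. At the vertices of the cube, $H(t)=\pi_t(L)$, and hence $\widehat{k_r}(\pi_t)=\sigma(\pi_t)V(t)$.

*Derivatives of $V$.* The matrix $H(t)$ is a quadratic polynomial in $t$. Its constant term is $\lambda_\pi I$, its linear coefficients are $O(\mu)$, and its quadratic coefficients are $O(1)$. Its spectrum therefore lies within $O(\mu)$ of $\mu^2$. Since $\mu\ge1$ and $r\ge r_0$, the function $V$ vanishes identically unless $\mu\asymp r$.

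Assume that $\mu\asymp r$. Then $P=H/r^2$ satisfies $\|\partial^\beta P\|\lesssim r^{-|\beta|}$ for every multi-index $\beta\ne0$. For real $\xi$, the matrix $e^{i\xi P}$ is unitary and satisfies Duhamel's formula
$$
\partial_le^{i\xi P}=i\xi\int_0^1e^{i\theta\xi P}\,(\partial_lP)\,e^{i(1-\theta)\xi P}\,d\theta .
$$
By the product rule and induction, $\|\partial^\beta e^{i\xi P}\|\lesssim(1+|\xi|)^{|\beta|}r^{-|\beta|}$ for $|\beta|\le N$. Write $\eta(\lambda)=\int g(\xi)e^{i\xi\lambda}\,d\xi$ with $g$ a Schwartz function. Integrating against $g$ gives
$$
\|\partial^\beta V\|\lesssim r^{-|\beta|}\qquad(|\beta|\le N). \tag{8}
$$

*Differences of the product.* Every matrix-valued function $W$ on $\{0,1\}^N$ has a unique expansion
$$
W(t)=\sum_{S\subset\{1,\dots,N\}}W_S\prod_{l\in S}t_l ,
$$
where $W_S$ is the mixed difference of $W$ at $0$ in the variables $t_l$, $l\in S$. For $U(t)=\sigma(\pi_t)$, the hypothesis gives $\|U_S\|\lesssim Ar^{-|S|}$. By (8) and the fundamental theorem of calculus, $\|V_S\|\lesssim r^{-|S|}$. Multiply the two expansions, using $t_l^2=t_l$. By (6),
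$$
\big\|\Delta_{\tau_1}\cdots\Delta_{\tau_N}\widehat{k_r}(\pi)\big\|=\Big\|\sum_{S\cup S'=\{1,\dots,N\}}U_SV_{S'}\Big\|\lesssim Ar^{-N},
$$
because $|S|+|S'|\ge N$ and $r\ge r_0$.

This difference vanishes unless $\lambda_\pi\lesssim r^2$. So (7) and Lemma 2 give
$$
\big\||x|^Nk_r\big\|_2^2\lesssim A^2r^{-2N}\sum_{\lambda_\pi\lesssim r^2}d_\pi^2\lesssim A^2r^{n-2N}.
$$
Thus $M\lesssim A$, and Theorem 1 applies. ∎
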